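\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\p}{\partial^{+}}

\begin{document}

\title{Entropy of Random Walk Range via Run Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benjamini, Kozma, Yadin and Yehudayoff proved that the range of an $n$-step
simple random walk has entropy of order $n/\log^2 n$ on $\Z^2$, and of order
$n$ in higher dimensions. We give a short proof. In the plane, a run-length
code takes the place of renormalization, and the only random walk estimate we
quote is the probability of not returning to the origin.
\end{abstract}

\section{Introduction}

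How many bits does it take to record which sites a random walk has visited?
Benjamini, Kozma, Yadin and Yehudayoff \cite{BKYY} found the answer up to a
constant factor on every lattice $\Z^d$. Nearly all of their work goes into the
upper bound in the plane. This note shows that a naive description achieves
that bound: start at the origin, and keep reporting how far the visited set
extends along rows and columns.

\subsection{Main Result}

Throughout, $S$ is simple random walk on $\Z^d$ with $S(0)=0$, its range at time
$n$ is $R(n)=\{S(0),\ldots,S(n)\}$, and $H$ is Shannon entropy.

\begin{thm}[\cite{BKYY}] \label{thm: main}
For each $d\geq 2$ there are constants $c_d,C_d>0$ such that
\begin{align*}
c_2\frac{n}{\log^2 n} &\leq H(R(n)) \leq C_2\frac{n}{\log^2 n}
   && \text{if $d=2$ and $n\geq 2$,}\\
c_d\, n &\leq H(R(n)) \leq C_d\, n
   && \text{if $d\geq 3$ and $n\geq 1$.}
\end{align*}
\end{thm}

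The lower bound (Section~\ref{sec: lower}) and the upper bound for $d\geq3$
(Section~\ref{sec: upper}) were already short in \cite{BKYY}, and we prove them
in essentially the same way. The new argument is the planar upper bound, in
Section~\ref{sec: two}. Reporting a maximal horizontal segment of $R(n)$ of
length $\ell$ costs about $1+\frac12+\cdots+\frac1\ell$ bits. We share this cost
among the sites of the segment: a site pays $1/k$ if the first unvisited site to
its right is at distance $k$. After $j$ excursions from a site, its expected
payment is $O(j^{-2})$, which is summable. It remains to require that the site
is visited neither before nor after these excursions, and each requirement
contributes a factor $1/\log n$.

\paragraph{Earlier work.}
The only previous proof of the planar upper bound that we know is the one in
\cite{BKYY}. It counts, at every scale, the squares that meet the boundary of
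the range. For this it estimates the probability of hitting a square of given
size and position, and the probability of failing to cover it by a given time.
Neither estimate is needed here, since we never locate a site in space or bound
the duration of the excursions that cover its surroundings.

The separate devices we use have precedents. Covering a set by repeated
excursions is central in \cite{BKYY}. Windisch \cite{Windisch} uses excursions
from a single vertex, as well as the connectedness of the range, to show that
$H(R(n))=o(\E|R(n)|)$ on a class of recurrent graphs. Cutting the path at the
first and last visits to a site is standard in the study of multiple points
(see Flatto \cite{Flatto} for that subject). Okada \cite{Okada} uses it to count
boundary points of given multiplicity, and Lemma~\ref{lem: first last} is a
weighted form of such a count. Our code combines run-length encoding
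\cite{Golomb}, Elias's code for the integers \cite{Elias}, and an exploration
resembling the scan-line fill of computer graphics \cite{Smith}.

\section{Entropy of the Range}

\subsection{Entropy}

We write $\log$ for the binary logarithm and $\ln$ for the natural one. If $X$
takes finitely many values and $p(x)=\Pr[X=x]$, then $H(X)=\E[-\log p(X)]$.
A \emph{prefix code} assigns to each value a binary word, so that the word of
one value is never an initial segment of the word of another. We use one fact
about entropy; see \cite[Theorem 5.3.1]{CT}.

\begin{prop} \label{prop: Shannon}
For any prefix code, $H(X)$ is at most the expected length of the word assigned
to $X$.
\end{prop}

\subsection{Lower Bound} \label{sec: lower}

\paragraph{Notation.}
Let $0=T_0<T_1<\cdots$ be the times at which $S$ is at the origin, and let
$u_n=\Pr[T_1>n]$. By transience for $d\geq3$, and by the classical estimate of
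Dvoretzky and Erd\H{o}s \cite{DE} for $d=2$,
\begin{equation} \label{eqn: u}
\inf_n u_n>0 \quad (d\geq 3), \qquad\qquad u_n\sim\frac{\pi}{\ln n} \quad (d=2).
\end{equation}
Reversing the first $s$ steps shows that
\begin{equation} \label{eqn: new}
\Pr[S(i)\neq S(s) \text{ for all } 0\leq i<s]=u_s .
\end{equation}
Put $e=(1,0,\ldots,0)$, and for $A\subset\Z^d$ put
$\p A=\{x\in A : x+e\notin A\}$.

\medskip

The first lemma is from \cite{BKYY}; this one-sided form appears in \cite{CXZ}.

\begin{lem} \label{lem: boundary}
$H(R(n))\geq \log\big(\frac{2d}{2d-1}\big)\cdot\big(\E|\p R(n)|-1\big)$.
\end{lem}

\begin{proof}
Fix a finite nonempty set $A$. If $R(n)=A$, then the first $|\p A|-1$ visits of
the walk to $\p A$ take place before time $n$, so none of them is followed by
the step $e$. The strong Markov property at these visits gives
$\Pr[R(n)=A]\leq(1-\frac1{2d})^{|\p A|-1}$. Substitute this in the definition of
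entropy.
\end{proof}

\begin{lem} \label{lem: boundary size}
$\E|\p R(n)|\geq\frac12(n+1)u_{n+1}^2$.
\end{lem}

\begin{proof}
By symmetry, a walk started at any given neighbor of a site avoids that site for
$n$ steps with probability $u_{n+1}$. Applying this at the first visit to the
pair $\{x,x+e\}$,
\[
\Pr[\text{exactly one of $x,x+e$ is in $R(n)$}]\geq u_{n+1}\Pr[x\in R(n)].
\]
Sum over $x\in\Z^d$. The left side becomes $2\,\E|\p R(n)|$, since each line
parallel to $e$ enters $R(n)$ as often as it leaves. On the right,
$\E|R(n)|=\sum_{s=0}^n u_s\geq(n+1)u_{n+1}$ by \eqref{eqn: new}.
\end{proof}

\begin{cor} \label{cor: lower}
The lower bounds of Theorem~\ref{thm: main} hold.
\end{cor}

\begin{proof}
For large $n$, combine the two lemmas with \eqref{eqn: u}. The finitely many
other $n$ are absorbed in the constant, because $R(n)$ is not deterministic for
$n\geq1$.
\end{proof}

\subsection{Upper Bound} \label{sec: upper}

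For $d\geq3$ nothing more than the following is needed.

\begin{prop} \label{prop: trivial}
$H(R(n))\leq n\lceil\log(2d)\rceil$.
\end{prop}

\begin{proof}
Encode each possible range by the $n$ steps of some path that produces it, and
apply Proposition~\ref{prop: Shannon}.
\end{proof}

\subsection{Two Dimensions} \label{sec: two}

From now on $d=2$. For a finite set $A\subset\Z^2$ define
\[
f(A)=\frac{1}{\min\{k\geq1 : ke\notin A\}} .
\]
Thus $f(A-x)$ is the payment of the site $x$ described in the introduction. Note
that $0<f\leq1$, and that enlarging $A$ cannot increase $f(A)$.

\subsubsection{Probability Estimates}

Let $q_k$ be the probability that the walk visits $ke$ before time $T_1$. The
next bound is a textbook fact (see \cite[Chapter III]{Spitzer}), but it also
follows quickly from \eqref{eqn: u}.

\begin{lem} \label{lem: q}
There is $c>0$ such that $q_k\geq c/\log(k+1)$ for all $k\geq1$.
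\end{lem}

\begin{proof}
Let $\tau$ be the exit time of $(-k,k)^2$. The martingale $\|S(t)\|_2^2-t$ gives
$\E\tau\leq2k^2$, so
\[
\Pr[\tau<T_1]\geq\Pr[T_1>k^3]-\Pr[\tau>k^3]\geq u_{k^3}-2/k .
\]
Given $\tau<T_1$, the walk exits through the right side with probability $1/4$.
From there it hits $2ke$ before $0$ with probability $1/2$, by recurrence and
reflection in that side. Hence $q_{2k}\geq(u_{k^3}-2/k)/8$, and one more step
gives $q_{2k-1}\geq q_{2k}/4$. By \eqref{eqn: u} this proves the bound for large
$k$, which suffices since every $q_k$ is positive.
\end{proof}

\begin{lem} \label{lem: loops}
Let $w_m=\E\big[f(R(m))\,\mathbf{1}_{\{S(m)=0\}}\big]$. Then
$W=\sum_{m\geq0}w_m$ is finite.
\end{lem}

\begin{proof}
We have $W=\sum_{j\geq0}\E f(R(T_j))$. Let $j\geq1$. Then $f(R(T_j))\leq j^{-2}$
unless one of the sites $e,2e,\ldots,j^2e$ is missed by each of the first $j$
excursions from the origin. The excursions are independent, so by
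Lemma~\ref{lem: q},
\[
\E f(R(T_j))\leq\frac1{j^2}+\sum_{k=1}^{j^2}(1-q_k)^j
\leq\frac1{j^2}+j^2\exp\Big(-\frac{cj}{\log(j^2+1)}\Big).
\]
This is summable in $j$.
\end{proof}

We can now bound the total payment.

\begin{lem} \label{lem: first last}
$\displaystyle \E\sum_{x\in R(n)}f(R(n)-x)\leq W\sum_{s=0}^n u_s^2$.
\end{lem}

\begin{proof}
Label each $x\in R(n)$ by the times $s\leq t$ of the first and last visits to it
in $[0,n]$. A pair $(s,t)$ occurs as a label exactly when
\[
S(i)\neq S(s)\ \text{ for } 0\leq i<s,\qquad S(t)=S(s),\qquad
S(i)\neq S(t)\ \text{ for } t<i\leq n .
\]
These three conditions depend on disjoint blocks of steps, of lengths $s$, $t-s$
and $n-t$. The first has probability $u_s$ by \eqref{eqn: new}, and the third
has probability $u_{n-t}$. By monotonicity,
\[
f(R(n)-S(s))\leq f\big(\{S(i)-S(s) : s\leq i\leq t\}\big),
\]
and the right side depends only on the middle block. So the expected
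contribution of $(s,t)$ is at most $u_s\,w_{t-s}\,u_{n-t}$. Writing $m=t-s$,
\[
\E\sum_{x\in R(n)}f(R(n)-x)\leq\sum_{m=0}^n w_m\sum_{s=0}^{n-m}u_s\,u_{n-m-s}.
\]
By Cauchy--Schwarz, each inner sum is at most $\sum_{s=0}^n u_s^2$.
\end{proof}

\subsubsection{Upper bound in two dimensions}

A \emph{horizontal run} of a finite set $A\subset\Z^2$ is a maximal set of
consecutive sites of $A$ in one row. \emph{Vertical runs} are defined likewise
using columns. Each site of $A$ lies in one run of each kind, and we count these
as two runs even if both consist of that site alone. Put
$h(\ell)=1+\frac12+\cdots+\frac1\ell$. As $x$ goes through a horizontal run $I$
from right to left, $f(A-x)$ takes the values $1,\frac12,\ldots,\frac1{|I|}$.
Therefore
\begin{equation} \label{eqn: share}
\sum_{I\text{ horizontal run of }A}h(|I|)=\sum_{x\in A}f(A-x).
\end{equation}

\begin{lem} \label{lem: code}
There is a prefix code for the finite connected sets $A\subset\Z^2$ containing
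$0$ in which the word of $A$ has length at most $8\sum_I h(|I|)$, the sum being
over all runs of $A$.
\end{lem}

\begin{proof}
We report the runs one at a time. Call a site \emph{known} if it is $0$ or lies
in a run already reported. As long as some known site lies in an unreported run,
take the lexicographically first such site $x$ and an unreported run $I$ through
it, the horizontal one if there is a choice. Report $I$ by writing the distances
from $x$ to the two sites just beyond the ends of $I$, negative direction first.
A distance $a\geq1$ is written as $\lfloor\log a\rfloor$ zeros followed by the
binary expansion of $a$, so a reader can tell where it ends.

The runs reported so far determine whether the procedure has stopped and, if it
has not, they determine $x$ and the direction of $I$. A reader can therefore
recover the runs in order, and recognize the end of the word. At the end both
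runs through every known site have been reported, so every neighbor in $A$ of a
known site is known. As $A$ is connected, the known sites are then exactly $A$.
Hence this is a prefix code.

Each run $I$ is reported once, by two numbers not exceeding $|I|$. This takes at
most $4\lfloor\log|I|\rfloor+2\leq8h(|I|)$ bits, because $h(2^i)\geq1+i/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Corollary~\ref{cor: lower} and Proposition~\ref{prop: trivial}, only the
planar upper bound is left. The set $R(n)$ is connected and contains $0$, and its
law is unchanged by exchanging the coordinates. So
Proposition~\ref{prop: Shannon}, Lemma~\ref{lem: code} and \eqref{eqn: share},
followed by Lemma~\ref{lem: first last}, give
\[
H(R(n))\leq16\,\E\sum_{x\in R(n)}f(R(n)-x)\leq16\,W\sum_{s=0}^n u_s^2 .
\]
Here $W$ is a finite constant by Lemma~\ref{lem: loops}. In the last sum, the
terms with $s\leq\sqrt n$ add up to at most $\sqrt n+1$, and every other term is
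$O(1/\log^2n)$ by \eqref{eqn: u}. Thus $H(R(n))\leq C_2\,n/\log^2n$ for all
$n\geq2$.
\end{proof}

\section{Concluding Remarks}

\subsection{Bits per Run}

In expectation, the planar range has order $n/\log n$ sites and order
$n/\log^2n$ runs, so the mean length of a run is of order $\log n$. From this
information alone, concavity would bound the cost of our code by order
$\log\log n$ bits per run, which is too much. Lemmas~\ref{lem: loops}
and~\ref{lem: first last} show that the mean \emph{logarithm} of the length stays
bounded. The large mean length is due to a small fraction of long runs.

\subsection{An Open Question}

For $d\geq3$, the ratio $H(R(n))/n$ converges \cite{CXZ}. For $d=2$, the expected
size of the inner boundary of $R(n)$ is asymptotic to a constant multiple of
$n/\log^2n$ \cite{Okada}. Is the same true of $H(R(n))$? The argument above does
not decide this.

\end{document}
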